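\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{mylemma}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{madef}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{discussion}{Discussion}

\theoremstyle{remark}
\newtheorem{myrmk}[theo]{Remark}

\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Gerst}{\mathbf{Gerst}}
\newcommand{\RKLS}{\mathbf{RKLS}}
\newcommand{\Kos}{\mathbf{Kos}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\soc}{soc}
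\newcommand{\zero}{\hat{0}}
\newcommand{\un}{\hat{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Torsion in operadic Kazhdan--Lusztig--Stanley theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coron attached to every geometric lattice a subcomplex of the bar construction of the Gerstenhaber operad, in order to categorify its Kazhdan--Lusztig polynomial. We study this complex over the integers. We identify its rational cohomology with the local intersection cohomology of the lattice. We then show that its torsion explodes, already for rational hyperplane arrangements of rank $4$: every finite abelian group of odd order occurs as a subgroup, and every odd prime $p$ occurs for an arrangement of $(\log p)^{O(1)}$ hyperplanes. In particular, the concentration of the cohomology does not follow formally from Koszulness. This reveals a gap in the operadic proof of the non-negativity of Kazhdan--Lusztig polynomials of geometric lattices.
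\end{abstract}

\section{Introduction}

Kazhdan--Lusztig--Stanley polynomials are the solutions of a recursion on the intervals of a poset, which \cite{Stanley} extracted from the definition of the Kazhdan--Lusztig polynomials of Coxeter groups (\cite{KL}). The input of this recursion is the following datum.

\begin{madef}[$P$-kernel, \cite{Stanley}]
Let $P$ be a finite graded poset. A family of polynomials $(\kappa_{FG})_{F\leq G}$ with $\kappa_{FF}=1$ and $\deg \kappa_{FG}\leq \rk[F,G]$ is a $P$-\textit{kernel} if
\begin{equation*}
\sum_{F\leq G\leq H}t^{\rk[F,G]}\kappa_{FG}(t^{-1})\kappa_{GH}(t)=0 \qquad \textrm{whenever } F<H.
\end{equation*}
\end{madef}

\begin{theo}[\cite{Stanley}]
A $P$-kernel $\kappa$ determines exactly one family of polynomials $(f_{FG})_{F\leq G}$ such that $f_{FF}=1$ and such that for $F<H$ one has
\begin{equation*}
\deg f_{FH}<\rk[F,H]/2, \qquad t^{\rk[F,H]}f_{FH}(t^{-1})=\sum_{F\leq G\leq H}\kappa_{FG}(t)f_{GH}(t).
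\end{equation*}
\end{theo}

The characteristic polynomials of the intervals of a geometric lattice $\L$ form a kernel, and $f_{\zero\un}$ is then the Kazhdan--Lusztig polynomial $P_{\L}$ of \cite{EPW}. Its coefficients were shown to be non-negative in \cite{BHMPW}, by constructing an intersection cohomology module $\IH(\L)$ and proving the hard Lefschetz theorem and the Hodge--Riemann relations for it. The corresponding results for polytopes (\cite{Karu}) and for Coxeter groups (\cite{EW}) also rest on Hodge theory, and so ultimately on the signs of real quadratic forms.

A different route was proposed in \cite{Coron}. The duals of the Orlik--Solomon algebras of all geometric lattices assemble into an operad-like structure $\Gerst$, which is Koszul. Unwinding the recursion above singles out a subcomplex $\RKLS(\L)$ of the bar construction of $\Gerst$. It is graded by a weight, and for $i<\rk\L/2$ the Euler characteristic of its weight $i$ part $\RKLS_{(i)}(\L)$ is $(-1)^i$ times the coefficient of $t^i$ in $P_{\L}$. Theorem 5.8 of \cite{Coron} asserts that over $\Q$ the cohomology in each weight lives in a single degree, and vanishes in weight $\rk \L/2$. The proof given there is an induction by spectral sequences. Its inputs are Koszulness and the invertibility of the $n\times n$ matrix $J-I$ (with $J$ the all-ones matrix) for each rank $2$ interval with $n$ atoms. This would give a proof of non-negativity which involves no inequality at all, and it is cited as a second proof in the survey \cite{BP}. The relation between the two approaches was left as an open question (\cite{Coron}, Discussion 2). \\

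The complex $\RKLS(\L)$ is defined over $\Z$, and in this article we study its integral cohomology. Our first result computes the rational part and answers the question above. We denote by $\IH(\L)_{\zero}$ the stalk of $\IH(\L)$ at the bottom of $\L$, a graded vector space with Poincar\'e polynomial $P_{\L}$.

\begin{theo}[Corollary \ref{corocharzero}]\label{theoA}
Let $\L$ be a geometric lattice of rank $r\geq 1$. There are isomorphisms
\begin{align*}
H^{i}(\RKLS_{(i)}(\L;\Q))&\cong \IH(\L)_{\zero}^{i} &&\textrm{for } i<r/2,\\
H^{i-1}(\RKLS_{(i)}(\L;\Q))&\cong \big(\IH(\L)_{\zero}^{r-i}\big)^{\vee} &&\textrm{for } i>r/2,
\end{align*}
and all the other cohomology groups of $\RKLS(\L;\Q)$ vanish.
\end{theo}

In half weight the integral cohomology is therefore finite. If the argument of \cite{Coron} were complete, then every prime dividing its order would divide one of the determinants $\pm(n-1)$ of the matrices $J-I$, and so would be smaller than the number of atoms of $\L$. Our main result says that this fails badly.

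\begin{theo}[Corollary \ref{corogroups} and Theorem \ref{theoprimes}]\label{theoB}
For a geometric lattice $\L$ of rank $4$ put $T(\L)\coloneqq H^2(\RKLS_{(2)}(\L;\Z))$.
\begin{enumerate}[i)]
\item Every finite abelian group of odd order embeds in $T(\L)$ for some $\L$ of rank $4$ realizable over $\Q$.
\item There is a constant $C$ such that every odd prime $p$ divides the order of $T(\L)$ for some $\L$ of rank $4$, realizable over $\Q$, with at most $C(\log p)^C$ atoms.
\end{enumerate}
\end{theo}

Statement ii) is optimal up to the value of $C$, and $4$ is the smallest rank in which it can hold (Remark \ref{rmksharp}). The source of the torsion is explicit: it comes from the critical group of the point-line incidence graph of a plane configuration (Theorem \ref{theocritical}). The smallest of our examples is the lattice of flats of the $5$-cycle. It satisfies over $\F_3$ everything that the argument of \cite{Coron} uses, but not its conclusion, so that argument has a gap (Remark \ref{rmkgap}). Theorem \ref{theoA} restores the statement about $\RKLS$ over $\Q$. We stress that our proof of it relies on \cite{BHMPW}, so we do not recover an independent proof of non-negativity.

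The closest earlier result is the torsion explosion of \cite{Williamson} for Schubert varieties, where the dimension grows with the prime. The idea of producing large primes from products of $2\times 2$ matrices comes from there. Positive characteristic analogues of $\IH(\L)$ and $P_{\L}$ were introduced in \cite{Parity}. The modules of Section \ref{secmodules} are modelled on those of \cite{BHMPW} and are in the same spirit as those of \cite{Parity}, whose results we do not use. \\

Section \ref{secreminders} recalls the KLS complex. In Section \ref{secmodules} we introduce stratified modules. In Section \ref{seckoszul} we attach to them Koszul complexes with coefficients in $\Gerst$, and we prove that self-duality makes those complexes exact in positive degrees over any ring. Section \ref{secKLS} compares them with the KLS complex, and Section \ref{sectorsion} constructs the torsion.

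\section{The KLS complex: reminders}\label{secreminders}

Throughout, $R$ is a commutative ring and $M$ is a loopless matroid of rank $r$ on a finite set $E$, with lattice of flats $\L$. We allow parallel elements, because they are created by contractions. For a flat $F$ and $i\in E$ we write $F\vee i$ for the closure of $F\cup\{i\}$.

The Orlik--Solomon algebra $\OS(M)$ is the exterior $R$-algebra on generators $a_i$ $(i\in E)$ modulo the relations $\sum_k(-1)^ka_{i_1}\cdots\widehat{a_{i_k}}\cdots a_{i_s}$, for $\{i_1,\ldots,i_s\}$ dependent. It is a free $R$-module, its formation commutes with base change, and it only depends on $\L$ (see \cite{OT}, Chapter 3, and \cite{Yuzvinsky}). It will be convenient to place the duals of the Orlik--Solomon algebras of all intervals inside one exterior algebra $\Lambda$, generated by the basis $(e_i)_{i \in E}$ dual to $(a_i)_{i\in E}$. For $S\subset E$ we put $e_S\coloneqq\sum_{i\in S}e_i$.

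\begin{madef}[Gerstenhaber operad]
For flats $F\leq G$, the module $\Gerst([F,G])\subset\Lambda$ consists of the forms in the $e_i$ $(i\in G\setminus F)$ which vanish on the ideal defining $\OS((M|G)/F)$. We denote by $\Gerst^q([F,G])$ its part of exterior degree $q$, and we give this part the \textit{weight} $\rk[F,G]-q$.
\end{madef}

We will use three standard facts.
\begin{enumerate}[(G1)]
\item We have $\Gerst^0([F,G])=R$, and $\Gerst^1([F,G])$ has as a basis the forms $e_{A\setminus F}$ with $A$ an atom of $[F,G]$.
\item For $F\leq G\leq H$ we have $\Gerst([F,G])\wedge\Gerst([G,H])\subset \Gerst([F,H])$. For $F=\zero$ and $H=\un$ this product is dual to the algebra morphism $\OS(M)\rightarrow \OS(M|G)\otimes\OS(M/G)$ which sends each $a_i$ to the generator with the same name. It is the operadic product of \cite{Coron} (see Proposition 3.12 there).
\item Let $i\in E$. Setting $e_i=0$ defines a surjection from $\Gerst([\zero,G])$ to the module $\Gerst([\zero,G\setminus i])$ of the matroid $M\setminus i$. If $\{i\}$ is a flat contained in $G$ then its kernel is $e_i\wedge\Gerst([\{i\},G])$. Otherwise it is an isomorphism. This is the dual of the deletion-contraction sequence of Orlik--Solomon algebras.
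\end{enumerate}

\begin{madef}[KLS complex, \cite{Coron}]
For $r\geq 1$ the bar construction of $\Gerst$ over $\L$ is the module
\begin{equation*}
\bigoplus_{\zero=G_0<\cdots<G_n=\un}\Gerst([G_0,G_1])\otimes\cdots\otimes\Gerst([G_{n-1},G_n]),
\end{equation*}
where the displayed summand is placed in cohomological degree $r-n$, with differential
\begin{equation*}
\d(\omega_0\otimes\cdots\otimes\omega_{n-1})\coloneqq\sum_{k=0}^{n-2}(-1)^k\,\omega_0\otimes\cdots\otimes(\omega_k\wedge\omega_{k+1})\otimes\cdots\otimes\omega_{n-1}.
\end{equation*}
The weight of a tensor is the sum of the weights of its factors. The \textit{KLS complex} $\RKLS(\L;R)$ is the subcomplex spanned by the homogeneous tensors such that $\omega_k\otimes\cdots\otimes\omega_{n-1}$ has weight strictly less than $\rk[G_k,\un]/2$ for all $0<k<n$. Its part of weight $i$ is denoted by $\RKLS_{(i)}(\L;R)$.
\end{madef}

We omit $R$ when it is clear from the context. The definition has a recursive form. Put $\mathbf{T}_{\un}\coloneqq R$ and, for $G\neq\un$,
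\begin{equation*}
\mathbf{T}_G\coloneqq\bigoplus_{j<\rk[G,\un]/2}\RKLS_{(j)}([G,\un]).
\end{equation*}
Separating the first factor of each tensor gives, for $F\neq\un$, an equality of modules
\begin{equation}\label{eqrecursive}
\RKLS([F,\un])=\bigoplus_{G>F}\Gerst([F,G])\otimes \mathbf{T}_G.
\end{equation}

\section{Stratified modules: first definitions and examples}\label{secmodules}

\begin{madef}[Stratified module]
Consider a direct sum $N=\bigoplus_{F\in\L}N_F$ of graded free $R$-modules of finite rank, and write $N_{\geq F}\coloneqq\bigoplus_{G\geq F}N_G$. A structure of \textit{stratified module} over $M$ on $N$ is a family of commuting endomorphisms $y_i$ $(i\in E)$ of degree $1$ such that for every flat $F$
\begin{itemize}
\item $y_iN_F=0$ if $i\in F$, and $y_iN_F\subset N_{\geq F\vee i}$ otherwise,
\item $y_i$ and $y_j$ agree on $N_F$ if $F\vee i=F\vee j$.
\end{itemize}
We call $N_F$ the \textit{stalk} of $N$ at $F$, and $\soc N\coloneqq\bigcap_i\ker y_i$ the \textit{socle} of $N$.
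\end{madef}

\begin{madef}[Perfect module]
A stratified module $N$ is \textit{perfect} of degree $s$ if
\begin{enumerate}[(P1)]
\item $y_iN_{\geq F}=N_{\geq F\vee i}$ for every flat $F$ and every $i\notin F$,
\item $N$ carries a perfect symmetric bilinear form which pairs degree $a$ with degree $s-a$ and for which every $y_i$ is self-adjoint.
\end{enumerate}
\end{madef}

In a perfect module the socle is the orthogonal of $\sum_iy_iN=\bigoplus_{F>\zero}N_F$, so the form gives an isomorphism
\begin{equation}\label{eqsocle}
\soc N\cong (N_{\zero})^{\vee}.
\end{equation}

\begin{madef}[Small module]
A stratified module $N$ is \textit{small at} a flat $F\neq\un$ if $N_F$ lives in the degrees $\rk F+j$ with $0\leq j<\rk[F,\un]/2$. It is small at $\un$ if $N_{\un}=R$, placed in degree $r$. It is \textit{small} if it is small at every flat.
\end{madef}

Perfect modules are stable under passing to minors.

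\begin{mylemma}\label{lemmaminors}
Let $N$ be a perfect module of degree $s$ over $M$.
\begin{enumerate}[i)]
\item For every flat $F$, the module $N_{\geq F}$ is perfect of degree $s+\rk F$ over $M/F$.
\item For every $i\in E$, the module $N$ is perfect of degree $s$ over $M\setminus i$, the stalk at a flat $F'$ of $M\setminus i$ being the sum of the $N_F$ with $F\setminus i=F'$.
\end{enumerate}
\end{mylemma}

\begin{proof}
For i) only (P2) needs an argument, and by induction we may assume that $F$ is an atom. Choose $i\in F$. Then $N_{\geq F}=y_iN$, and we define
\begin{equation}\label{eqinducedform}
\langle y_in,n'\rangle_F\coloneqq\langle n,n'\rangle \qquad (n\in N,\ n'\in y_iN).
\end{equation}
This form is well defined and symmetric, and the $y_j$ are self-adjoint for it. Since $y_iN$ is a direct summand of $N$, its dual is $N/(y_iN)^{\perp}=N/\ker y_i\cong y_iN$. The form is therefore perfect.

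For ii) we keep the same form. If $F$ is the closure of $F'$ in $M$, then the sum of the new stalks over the flats containing $F'$ is $N_{\geq F}$, which gives (P1). If $j$ and $k$ generate the same flat over $F'$ in $M\setminus i$, then they generate the same flat over every flat of $M$ containing $F'$. The axioms of a stratified module follow.
\end{proof}

\begin{ex}[Intersection cohomology]\label{exIH}
Take $R=\Q$. The graded M\"obius algebra of $M$ has a basis $(y_F)_{F\in \L}$, with $y_Fy_G=y_{F\vee G}$ if $\rk F+\rk G=\rk (F\vee G)$ and $y_Fy_G=0$ otherwise. Write $y_i\coloneqq y_{\zero\vee i}$ and let $\mathfrak{m}$ be the ideal generated by the $y_i$. We need the following results of \cite{BHMPW} on the graded module $\IH(\L)$ over this algebra.
\begin{itemize}
\item It carries a non-degenerate symmetric form pairing degrees $a$ and $r-a$, for which the $y_i$ are self-adjoint.
\item For every flat $F$ the module $y_F\IH(\L)$ is isomorphic to $\IH([F,\un])$, with degrees raised by $\rk F$.
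\item The Poincar\'e polynomial of $\IH(\L)_{\zero}\coloneqq\IH(\L)/\mathfrak{m}\IH(\L)$ is $P_{\L}(t)$, and that of $\IH(\L)$ is $\sum_Ft^{\rk F}P_{[F,\un]}(t)$.
\end{itemize}
Put $N=\IH(\L)$ and choose for each $F$ a graded complement $N_F$ of $\mathfrak{m}y_FN=\sum_{G>F}y_GN$ in $y_FN$. Its Poincar\'e polynomial is $t^{\rk F}P_{[F,\un]}(t)$. By descending induction we have $y_FN=\sum_{G\geq F}N_G$, and for $F=\zero$ this sum is direct by counting dimensions. Hence $N_{\geq F}=y_FN$ for all $F$. The multiplication rule of the M\"obius algebra now shows that $N$ is a small perfect module of degree $r$.
\end{ex}

In rank $3$ this module can be written down by hand, with controlled denominators. For an atom $A$ we write $y_A$ for the common value of the $y_i$ with $i\in A$.

\begin{prop}\label{proprankthree}
Let $\L$ be of rank $3$ and let $R=\Z/m$ with $m\geq2$. Denote by $d(A)$ the number of coatoms above an atom $A$, and by $d(H)$ the number of atoms below a coatom $H$. Assume that $d(A)-1$ is invertible in $R$ for every $A$, and that $d(H)-1$ is invertible for at least one $H$. Let $N$ be the free module with basis $b_{\zero}$, $(x_H)_H$, $(b_H)_H$, $b_{\un}$ in degrees $0,1,2,3$ respectively, where $H$ runs over the coatoms. Put
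\begin{equation*}
b_A\coloneqq\sum_{H\not\geq A}x_H,\qquad \sigma_A\coloneqq\frac{1}{d(A)-1}\sum_{H\geq A}b_H,
\end{equation*}
and define $y_Ab_{\zero}\coloneqq b_A$, $y_Ab_{\un}\coloneqq 0$ and
\begin{equation*}
y_Ax_H\coloneqq\begin{cases}\sigma_A-b_H&\textrm{if } A\leq H,\\ 0&\textrm{otherwise,}\end{cases}
\qquad
y_Ab_H\coloneqq\begin{cases}0&\textrm{if } A\leq H,\\ b_{\un}&\textrm{otherwise.}\end{cases}
\end{equation*}
Then $N$ is a small perfect module of degree $3$, with $N_F=Rb_F$ for $F\neq\zero$. Moreover, for every flat $F$ we have $y_Ab_F=b_{A\vee F}$ if $A\not\leq F$, and $y_Ab_F=0$ otherwise.
\end{prop}

\begin{proof}
Clearly $y_Ab_A=0$. For two distinct atoms $A$ and $B$ we have
\begin{equation*}
y_Ab_B=\sum_{H\geq A,\ H\neq A\vee B}(\sigma_A-b_H)=b_{A\vee B},
\end{equation*}
which proves the last assertion. We also have $y_B\sigma_A=b_{\un}$, so $y_By_Ax_H$ is $b_{\un}$ if $H=A\vee B$ and $0$ otherwise. Thus the operators commute.

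We claim that the $b_A$ are linearly independent over every residue field of $R$. Applying $y_A$ to a relation $\sum_Bc_Bb_B=0$ and reading the coefficient of $b_H$ gives $c_A=\sum_{B\leq H}c_B$ for all $A\leq H$. Any two atoms lie below a common coatom, so all the $c_A$ are equal to some $c$. Then $(d(H)-1)c=0$ for every $H$, and so $c=0$. Consequently the $b_A$ are part of a basis of the degree $1$ part of $N$. Let $N_{\zero}$ be spanned by the rest of this basis and $b_{\zero}$. We obtain a small stratified module.

For $F\neq\zero$, Condition (P1) follows from the formula for $y_Ab_F$. For $F=\zero$ we also need the elements $\sigma_A-b_H$ $(H\geq A)$ to span the same module as the $b_H$ $(H\geq A)$. This holds because the matrix $J/(d(A)-1)-I$ is the inverse of $J-I$.

Finally, define a symmetric form by declaring $b_{\zero}$ dual to $b_{\un}$ and $x_H$ dual to $b_H$. Both $\langle y_Ab_{\zero},b_H\rangle$ and $\langle b_{\zero},y_Ab_H\rangle$ equal $1$ if $A\not\leq H$ and $0$ otherwise, and $\langle y_Ax_H,x_{H'}\rangle$ is symmetric in $H$ and $H'$. This gives (P2).
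\end{proof}

\section{Koszul complexes of stratified modules}\label{seckoszul}

Let $N$ be a stratified module. Since the $y_i$ commute, the formula
\begin{equation*}
\d(\omega\otimes n)\coloneqq\sum_{i\in E}(\omega\wedge e_i)\otimes y_in
\end{equation*}
defines a differential on $\Lambda\otimes N$. Denote by $n_G$ the component in $N_G$ of an element $n\in N$. If $n\in N_F$, then $(y_in)_G$ vanishes unless $i\in G\setminus F$, and it only depends on $F\vee i$. By (G1) we get
\begin{equation}\label{eqtwist}
\sum_{i\in E}e_i\otimes(y_in)_G\in\Gerst^1([F,G])\otimes N_G.
\end{equation}
Together with (G2) this justifies the following definition.

\begin{madef}[Koszul complex]
The \textit{Koszul complex} of $N$ is the subcomplex
\begin{equation*}
\Kos(N)\coloneqq\bigoplus_{G\in\L}\Gerst([\zero,G])\otimes N_G\subset\Lambda\otimes N,
\end{equation*}
graded by the exterior degree $q$.
\end{madef}

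We have $\Kos^0(N)=N$ and $H^0(\Kos(N))=\soc N$.

\begin{theo}\label{theoexact}
If $N$ is perfect then $H^q(\Kos(N))=0$ for all $q>0$.
\end{theo}

\begin{proof}
We argue by induction on the size of $E$, the case $E=\emptyset$ being trivial. Choose $i\in E$ and let $N'$ be the module $N$ viewed over $M\setminus i$, which is perfect by Lemma \ref{lemmaminors}. By (G3), setting $e_i=0$ gives a surjective morphism of complexes $\Kos(N)\rightarrow\Kos(N')$. If $\{i\}$ is not a flat then it is an isomorphism and we are done.

Otherwise, let $N''$ be the perfect module $N_{\geq\{i\}}=y_iN$ over $M/i$. By (G3) we have a short exact sequence of complexes
\begin{equation*}
0\longrightarrow e_i\wedge\Kos(N'')\longrightarrow\Kos(N)\longrightarrow\Kos(N')\longrightarrow0.
\end{equation*}
By the induction hypothesis the left term has cohomology only in degree $1$, and the right term only in degree $0$. Hence $H^q(\Kos(N))=0$ for $q\geq2$, and $H^1(\Kos(N))$ is the cokernel of the connecting morphism
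\begin{equation*}
\soc N'\longrightarrow\soc N'',\qquad n\longmapsto y_in.
\end{equation*}
The bottom stalks of $N'$ and $N''$ are $N_{\zero}\oplus N_{\{i\}}$ and $N_{\{i\}}$ respectively. By \eqref{eqsocle} and \eqref{eqinducedform} the connecting morphism is the restriction map $(N_{\zero}\oplus N_{\{i\}})^{\vee}\rightarrow (N_{\{i\}})^{\vee}$, which is surjective.
\end{proof}

\section{Application to Kazhdan--Lusztig--Stanley theory}\label{secKLS}

The next proposition is the analogue for $\Gerst$ of the characterization of Deligne's sheaf by its stalks and costalks (\cite{GM}). For a stratified module $N$ and a flat $F$, write $\Kos_F$ for the Koszul complex of $N_{\geq F}$ over $M/F$, and consider its subcomplex
\begin{equation*}
\Kos_F^+\coloneqq\bigoplus_{G>F}\Gerst([F,G])\otimes N_G.
\end{equation*}
If $\omega$ has exterior degree $q$ and $n$ has degree $a$, we give $\omega\otimes n\in\Kos_F$ the weight $a-\rk F-q$. The differential preserves this weight.

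\begin{prop}\label{propcomparison}
Let $N$ be a stratified module which is small at every flat other than $\zero$, and such that $N_{\geq A}$ is perfect of degree $r+1$ for every atom $A$. Then for every flat $F\neq\un$ there is a quasi-isomorphism
\begin{equation*}
\Phi_F:\Kos_F^+\longrightarrow\RKLS([F,\un])
\end{equation*}
which sends weight $w$ and exterior degree $q$ to weight $w$ and cohomological degree $w+q-1$.
\end{prop}

\begin{proof}
We construct by descending induction the maps $\Phi_F$, together with maps $\varphi_G:N_G\rightarrow\mathbf{T}_G$ for $G\neq\zero$. The map $\varphi_G$ will send degree $\rk G+j$ to cocycles of weight $j$ and cohomological degree $j$, and it will be a quasi-isomorphism when $N_G$ is given the zero differential. Let $\varphi_{\un}$ be the identity of $R$, and put
\begin{align*}
\Phi_F(\omega\otimes n)&\coloneqq\omega\otimes\varphi_G(n) &&(\omega\in\Gerst([F,G]),\ n\in N_G,\ G>F),\\
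\varphi_F(n)&\coloneqq\Phi_F(\d(1\otimes n)) &&(n\in N_F,\ \zero<F<\un).
\end{align*}
Assume that everything has been established above $F$.

\textit{The map $\Phi_F$ is a morphism of complexes.} It takes its values in $\RKLS([F,\un])$ by \eqref{eqrecursive}. If $n$ has degree $\rk G+j$, then both $\omega\otimes n$ and its image have weight $w=\rk[F,G]-q+j$, and the image has cohomological degree $\rk[F,G]-1+j=w+q-1$. If $G=\un$ then $\omega\otimes n$ and its image are both cocycles. If $G\neq\un$ then, with the notation of \eqref{eqtwist},
\begin{equation*}
\varphi_G(n)=\sum_{G'>G}\sum_ie_i\otimes\varphi_{G'}((y_in)_{G'}).
\end{equation*}
This is a cocycle, so only the first term of the bar differential contributes to $\d(\omega\otimes\varphi_G(n))$. We get
\begin{equation*}
\d(\omega\otimes\varphi_G(n))=\sum_{G'>G}\sum_i(\omega\wedge e_i)\otimes\varphi_{G'}((y_in)_{G'})=\Phi_F(\d(\omega\otimes n)).
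\end{equation*}

\textit{The map $\Phi_F$ is a quasi-isomorphism.} Filter both sides by the rank of $G$, using \eqref{eqrecursive} on the right. On the associated graded complexes the differentials are $0$ and $-\Id\otimes\d$ respectively, and $\Phi_F$ becomes $\bigoplus_G\Id\otimes\varphi_G$. This is a quasi-isomorphism because the modules $\Gerst([F,G])$ are free. The filtrations are finite, so $\Phi_F$ is one as well.

\textit{The map $\varphi_F$ has the required properties when $F\neq\zero$.} If $n$ has degree $\rk F+j$, then $\d(1\otimes n)$ is a cocycle of weight $j$ and exterior degree $1$. Hence $\varphi_F(n)$ is a cocycle of weight $j$ and degree $j$. It lies in $\mathbf{T}_F$ because $N$ is small at $F$. By Lemma \ref{lemmaminors} the module $N_{\geq F}$ is perfect of degree $r+\rk F$. By Theorem \ref{theoexact} and \eqref{eqsocle}, the cohomology of $\Kos_F$ is $(N_F)^{\vee}$, placed in the weights $\rk[F,\un]-j>\rk[F,\un]/2$. In weights less than $\rk[F,\un]/2$, the connecting morphism of
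\begin{equation}\label{eqses}
0\longrightarrow\Kos_F^+\longrightarrow\Kos_F\longrightarrow N_F\longrightarrow0
\end{equation}
is therefore an isomorphism from $N_F$ to the cohomology of $\Kos_F^+$. This morphism is $n\mapsto\d(1\otimes n)$, and composing it with $\Phi_F$ completes the induction step.
\end{proof}

\begin{theo}\label{theoconcentration}
Assume that $r\geq 1$ and that $M$ admits a small perfect module $N$ of degree $r$ over $R$. Then the cohomology of $\RKLS_{(i)}(\L;R)$ is $N_{\zero}^i$ in degree $i$ if $i<r/2$, it is $(N_{\zero}^{r-i})^{\vee}$ in degree $i-1$ if $i>r/2$, and it is zero if $i=r/2$.
\end{theo}

\begin{proof}
Consider \eqref{eqses} for $F=\zero$. By Theorem \ref{theoexact} the cohomology of the middle term is $\soc N\cong(N_{\zero})^{\vee}$, in exterior degree $0$ and weights greater than $r/2$. The right term lives in weights less than $r/2$. The cohomology of $\Kos_{\zero}^+$ is thus $(N_{\zero})^{\vee}$ in exterior degree $0$, it is $N_{\zero}$ in exterior degree $1$, and it vanishes elsewhere. We conclude by Proposition \ref{propcomparison}.
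\end{proof}

Applying this to Example \ref{exIH} gives the following.

\begin{coro}\label{corocharzero}
Theorem \ref{theoA} holds. In particular, if $r$ is even then the cohomology of $\RKLS_{(r/2)}(\L;\Z)$ is finite.
\end{coro}

\section{Torsion}\label{sectorsion}

\subsection{The half weight complex in rank $4$}

In this subsection $M$ is simple of rank $4$, and we call its flats of rank $1$, $2$ and $3$ points, lines and planes. Let $d(L)$ be the number of planes containing a line $L$. Fix $R=\Z/m$ with $m\geq 2$ and assume that
\begin{equation}\label{eqhyp}
\begin{array}{l}
d(L)-1 \textrm{ is invertible in } R \textrm{ for every line } L, \textrm{ and}\\
\textrm{every point lies on a plane with exactly three points.}
\end{array}
\end{equation}
Let $X$ be the free module on symbols $x_{v,H}$ indexed by the pairs formed by a plane $H$ and a point $v\in H$. For a line $L$ and a point $v\in L$ put
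\begin{equation*}
b_{v,L}\coloneqq\sum_{H\ni v,\ H\not\supset L}x_{v,H}.
\end{equation*}
Let $\overline{X}$ be the quotient of $X$ by the relations $b_{v,L}=b_{v',L}$ for $v,v'\in L$. For each point $j$ define a map $y_j$ from $X$ to the free module on symbols $b_H$ by
\begin{equation}\label{eqyj}
y_jx_{v,H}\coloneqq\begin{cases}\sigma_{v\vee j}-b_H&\textrm{if } j\in H\setminus v,\\0&\textrm{otherwise,}\end{cases}
\qquad\textrm{where }\ \sigma_L\coloneqq\frac{1}{d(L)-1}\sum_{H\supset L}b_H.
\end{equation}

\begin{prop}\label{proprankfour}
Under Assumption \eqref{eqhyp} the maps $y_j$ factor through $\overline{X}$, and we have
\begin{equation*}
\{c\in T(\L)\ |\ mc=0\}\cong\{x\in\overline{X}\ |\ y_jx=0\textrm{ for every point } j\}.
\end{equation*}
\end{prop}

\begin{proof}
By \eqref{eqhyp}, Proposition \ref{proprankthree} applies to the interval $[v,\un]$ for every point $v$. Let $N(v)$ be the resulting module, with degrees raised by $1$ and with $y_v$ acting by zero. Its degree $2$ part has basis $(x_{v,H})_{H\ni v}$, the operators act on it by \eqref{eqyj}, and its stalk at a line $L$ is spanned by $b_L=b_{v,L}$.

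Let $N$ be the quotient of $\bigoplus_vN(v)$ obtained by identifying, for each flat $F$ of rank at least $2$, the copies of $b_F$ in the modules $N(v)$ with $v\in F$. The operators descend to $N$, because in each copy $y_jb_F$ is $b_{F\vee j}$ if $j\notin F$ and $0$ otherwise. We have only identified stalks, so $N$ is a stratified module with $N_{\zero}=0$ and $N_{\geq v}=N(v)$. Its degree $2$ part is $\overline{X}$.

Proposition \ref{propcomparison} applies to $N$. In weight $2$ it shows that $H^0(\RKLS_{(2)}(\L;\Z/m))=0$ and that $H^1(\RKLS_{(2)}(\L;\Z/m))$ is the common kernel of the $y_j$ on $\overline{X}$. Now $\RKLS_{(2)}(\L;\Z)$ is a complex of free abelian groups, with finite cohomology by Corollary \ref{corocharzero}. By the universal coefficient theorem, the vanishing of $H^0$ modulo $m$ implies that multiplication by $m$ is injective on the integral $H^1$, hence bijective. By the same theorem, $H^1$ modulo $m$ is then the $m$-torsion of the integral $H^2$, which is $T(\L)$.
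\end{proof}

\subsection{Critical groups}

Let $M_0$ be a simple matroid of rank $3$ on a set $V$ of $n$ points. Its \textit{incidence graph} is the connected bipartite graph whose vertices are the points and the lines of $M_0$, two-point lines included, each point being joined to the lines through it. Let $\deg v$ be the number of lines through $v$.

A function $f$ on the vertices of a graph is \textit{harmonic} if for every vertex $\alpha$ the sum of $f(\alpha)-f(\beta)$ over the neighbours $\beta$ of $\alpha$ is zero. The \textit{critical group} $\Crit(M_0)$ is the cokernel of the Laplacian matrix of the incidence graph, with the row and the column of a base vertex removed (\cite{Biggs}). It is a finite group. Its $m$-torsion is isomorphic to the kernel of the same matrix modulo $m$, that is, to the group of harmonic functions with values in $\Z/m$ which vanish at the base vertex.

\begin{madef}[Suspension]
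The \textit{suspension} $\Sigma M_0$ is the rank $4$ matroid on $V\sqcup\{u,u'\}$ obtained by placing $M_0$ in a plane and adding two generic points of the space. We denote its lattice of flats by $\L(\Sigma M_0)$.
\end{madef}

Explicitly, writing unions as words and letting $v$ and $\ell$ run over the points and the lines of $M_0$, the planes of $\Sigma M_0$ are $V$, $u\ell$, $u'\ell$ and $uu'v$. Its lines are $\ell$, $uv$, $u'v$ and $uu'$, and we have
\begin{equation}\label{eqdegrees}
d(\ell)=3,\qquad d(uv)=d(u'v)=\deg v+1,\qquad d(uu')=n.
\end{equation}
Exchanging $u$ and $u'$ is an automorphism. If $M_0$ is realizable over $\Q$ then so is $\Sigma M_0$.

\begin{theo}\label{theocritical}
If $m\geq 2$ is coprime to $2(n-1)\prod_{v\in V}\deg v$, then the $m$-torsion of $\Crit(M_0)$ embeds in $T(\L(\Sigma M_0))$.
\end{theo}

\begin{proof}
Assumption \eqref{eqhyp} holds, by \eqref{eqdegrees} and thanks to the planes $uu'v$. Let $f$ be a harmonic function with values in $\Z/m$, and put $a_{v\ell}\coloneqq f(\ell)-f(v)$ for $v\in\ell$. Harmonicity means that
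\begin{equation}\label{eqflow}
\sum_{\ell\ni v}a_{v\ell}=0\ \textrm{ for all } v,\qquad \sum_{v\in\ell}a_{v\ell}=0\ \textrm{ for all }\ell.
\end{equation}
Consider the element
\begin{equation*}
z\coloneqq\sum_{\ell}f(\ell)\,x_{u,u\ell}+\sum_{\ell}\sum_{v\in\ell}a_{v\ell}\,x_{v,u\ell}\in X,
\end{equation*}
and let $z'$ be obtained from $z$ by exchanging $u$ and $u'$.

We first check that every $y_j$ kills $z-z'$. We have $y_{u'}z=0$ because no plane $u\ell$ contains $u'$, and by \eqref{eqflow} we have
\begin{equation*}
y_uz=\sum_{\ell}\sum_{v\in\ell}a_{v\ell}(\sigma_{uv}-b_{u\ell})=0.
\end{equation*}
By symmetry $y_u$ and $y_{u'}$ also kill $z'$. Now let $j\in V$. By \eqref{eqflow} we have $\sum_{v\in\ell\setminus j}a_{v\ell}=-a_{j\ell}$ for every line $\ell\ni j$, and $\sum_{\ell\ni j}f(\ell)=f(j)\deg j$. Besides, $(\deg j)\,\sigma_{uj}=b_{uu'j}+\sum_{\ell\ni j}b_{u\ell}$. Therefore
\begin{align*}
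y_jz&=\sum_{\ell\ni j}f(\ell)(\sigma_{uj}-b_{u\ell})-\sum_{\ell\ni j}a_{j\ell}(\sigma_{\ell}-b_{u\ell})\\
&=f(j)\,b_{uu'j}+\sum_{\ell\ni j}\big(f(j)-f(\ell)+a_{j\ell}\big)b_{u\ell}-\sum_{\ell\ni j}a_{j\ell}\,\sigma_{\ell}\\
&=f(j)\,b_{uu'j}-\sum_{\ell\ni j}a_{j\ell}\,\sigma_{\ell}.
\end{align*}
The last expression is invariant under the exchange of $u$ and $u'$, so $y_jz=y_jz'$.

Suppose next that $z-z'$ vanishes in $\overline{X}$. For $v\in V$, its component along the symbols $x_{v,H}$ is then a linear combination of the $b_{v,L}$. In $b_{v,L}$, the coefficient of $x_{v,u\ell}$ minus the coefficient of $x_{v,u'\ell}$ is $0$ if $L\subset V$, it is $-1$ if $L=uv$, and it is $1$ if $L=u'v$. In all cases it does not depend on the line $\ell\ni v$. In $z-z'$ this difference is $2a_{v\ell}$. Since $2$ and $\deg v$ are invertible, \eqref{eqflow} forces $a_{v\ell}=0$ for all $v\in\ell$, and so $f$ is constant.

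The linear map $f\mapsto z-z'$ is thus injective on the harmonic functions which vanish at the base vertex. We conclude by Proposition \ref{proprankfour}.
\end{proof}

\begin{coro}\label{corogroups}
Let $n\geq3$ be odd and let $U_{3,n}$ be the uniform matroid of rank $3$ on $n$ points. The group $T(\L(\Sigma U_{3,n}))$ contains $(\Z/n)^{n-2}$. In particular, Statement i) of Theorem \ref{theoB} holds.
\end{coro}

\begin{proof}
Every point has degree $n-1$, so we may take $m=n$. A function with values in $\Z/n$ is harmonic at the line $\{v,w\}$ if and only if its value there is $(f(v)+f(w))/2$. Harmonicity at the points then amounts to the single equation $\sum_{v\in V}f(v)=0$. The solutions which vanish at a given point form a group isomorphic to $(\Z/n)^{n-2}$. Any finite abelian group of odd order embeds in this group when $n$ is a large odd multiple of its order.
\end{proof}

\begin{myrmk}\label{rmkgap}
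The matroid $\Sigma U_{3,3}=U_{4,5}$ is the matroid of the $5$-cycle. Its lattice of flats $\L$ has $3$-torsion in half weight, so $\RKLS_{(2)}(\L;\F_3)$ is not acyclic. On the other hand, its rank $2$ intervals have $2$ or $3$ atoms, so their matrices $J-I$ are invertible over $\F_3$. This invertibility is the only place where the proof of \cite{Coron}, Theorem 5.8, uses the characteristic: the Gr\"obner bases which give Koszulness have coefficients $\pm1$, and the K\"unneth formula holds over any field. That proof would therefore apply over $\F_3$ to the collection of intervals of $\L$, where its conclusion is false.

The step which is not justified is the vanishing of the differential $d_3$ in the spectral sequence in half weight. It is deduced from the components of $\d x$, for a representative $x$ of a class on the first page. However, to compute $d_3$ one must first correct $x$ by elements of the two intermediate levels of the filtration, and the differentials of those corrections are not controlled.
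\end{myrmk}

\subsection{Large primes}

We will use the following result on diameters. There is an absolute constant $c$ such that for every prime $p$ and every generating set $S$ of $\SL_2(\F_p)$, every element of the group is a product of at most $c(\log p)^c$ elements of $S$. For products of elements of $S\cup S^{-1}$ this is the main theorem of \cite{Helfgott}. Inverses can be avoided by \cite{Babai}, where it is shown that if a Cayley graph of a finite group $\Gamma$ has diameter $\delta$, then the directed Cayley graph has diameter $O(\delta^2(\log|\Gamma|)^3)$.

\begin{theo}\label{theoprimes}
Statement ii) of Theorem \ref{theoB} holds.
\end{theo}

\begin{proof}
Put $n\coloneqq12\lceil c(\log p)^c+1\rceil$. By Corollary \ref{corogroups} we may discard finitely many odd primes at the cost of increasing $C$, so we assume that $p>3n$. Then $\lambda\coloneqq3n\in\F_p$ is different from $0,1,2,3$. By Theorem \ref{theocritical} it is enough to find a simple matroid $M_0$ of rank $3$ on $n$ points, realizable over $\Q$, whose incidence graph carries a non-constant harmonic function with values in $\F_p$.

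\textit{Reduction to an eigenvalue problem.} Suppose that every line of $M_0$ has $2$ or $3$ points. For a function $f:V\rightarrow\F_p$ put $\Delta f(v)\coloneqq\sum_w(f(v)-f(w))$, where $w$ runs over the other points of the three-point lines through $v$. Suppose that $f\neq 0$ and $\Delta f=\lambda f$. The values of $\Delta f$ always add up to zero, so we have $\sum_vf(v)=0$. Since $n\neq0$ in $\F_p$, the function $f$ is not constant. Extend $f$ to the lines by taking averages, which makes it harmonic at every line. At a point $v$ we get
\begin{equation*}
\sum_{\ell\ni v}(f(v)-f(\ell))=\sum_{w\neq v}\frac{f(v)-f(w)}{|v\vee w|}=\frac{n}{2}f(v)-\frac16\Delta f(v)=0.
\end{equation*}
It is thus enough to make $\lambda$ an eigenvalue of $\Delta$.

\textit{The configuration.} Let $k\geq3$ with $4k\leq n$, and let $(\varepsilon_t)_{t\in\Z/k}$ be a cyclic sequence of zeros and ones. In the rational projective plane choose generic points $v_t$ $(t\in\Z/k)$, and a generic point $w_t$ on each line $v_{t-1}v_t$. Whenever $\varepsilon_t=1$, add two generic points $z_t,z'_t$ on a generic line through $v_t$. Finally, add generic points until there are $n$ points in total. The three-point lines of the resulting matroid $M_0$ are the $\{v_{t-1},w_t,v_t\}$ and the $\{v_t,z_t,z'_t\}$, and all its other lines have two points.

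Given scalars $(f_t)_{t\in\Z/k}$, define
\begin{equation*}
f(v_t)\coloneqq f_t,\qquad f(w_t)\coloneqq\frac{f_{t-1}+f_t}{2-\lambda},\qquad f(z_t)=f(z'_t)\coloneqq\frac{f_t}{1-\lambda},
\end{equation*}
and let $f$ vanish at the remaining points. The equation $\Delta f=\lambda f$ then holds at every point other than the $v_t$. At $v_t$ it reads
\begin{equation*}
4f_t-f_{t-1}-f_{t+1}-\frac{f_{t-1}+2f_t+f_{t+1}}{2-\lambda}+2\varepsilon_t\Big(f_t-\frac{f_t}{1-\lambda}\Big)=\lambda f_t.
\end{equation*}
This is equivalent to
\begin{equation}\label{eqrecurrence}
f_{t+1}=(\alpha+\varepsilon_t\beta)f_t-f_{t-1},\quad\textrm{with }\ \alpha\coloneqq\frac{\lambda^2-6\lambda+6}{3-\lambda},\quad \beta\coloneqq\frac{-2\lambda(2-\lambda)}{(1-\lambda)(3-\lambda)}\neq0.
\end{equation}

\textit{Choice of the sequence.} The transfer matrices of \eqref{eqrecurrence} are
\begin{equation*}
S_{\varepsilon}\coloneqq\begin{pmatrix}\alpha+\varepsilon\beta&-1\\1&0\end{pmatrix}\qquad(\varepsilon=0,1).
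\end{equation*}
They generate $\SL_2(\F_p)$, since
\begin{equation*}
S_1S_0^{-1}=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad S_0^{-1}S_1=\begin{pmatrix}1&0\\-\beta&1\end{pmatrix}.
\end{equation*}
Hence $S_0^{-1}$ is a product of at most $c(\log p)^c$ of them. Multiplying this word by $S_0$ and repeating the result three times, we find an identity $S_{\varepsilon_k}\cdots S_{\varepsilon_1}=I$ with $k\geq 3$ and $4k\leq n$. For this sequence, every solution of \eqref{eqrecurrence} on $\Z$ is $k$-periodic. Any non-zero solution gives the required eigenvector.
\end{proof}

The lattices just constructed have $n+2<p$ atoms, so every integer attached to one of their rank $2$ intervals is invertible modulo $p$. Combining Theorem \ref{theoprimes} with Theorem \ref{theoconcentration} gives a statement which does not mention operads.

\begin{coro}
For every odd prime $p$ there is a matroid of rank $4$, realizable over $\Q$ and with at most $C(\log p)^C$ elements, which admits no small perfect module of degree $4$ over $\F_p$.
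\end{coro}

\begin{myrmk}\label{rmksharp}
Let $\L$ have $n$ atoms. If $\L$ has rank $4$, then in the bases dual to the no-broken-circuit bases the differentials of $\RKLS_{(2)}(\L;\Z)$ are matrices of size $n^{O(1)}$ with bounded entries. By Hadamard's inequality the order of $T(\L)$ is at most $\exp(n^{O(1)})$, so the bound of Theorem \ref{theoprimes} has the right shape. If $\L$ has rank at most $3$ and $p\geq n$, then there is a small perfect module of degree $\rk\L$ over $\F_p$. It is given by Proposition \ref{proprankthree} in rank $3$ and by the graded M\"obius algebra in lower rank. By Theorem \ref{theoconcentration} the cohomology of $\RKLS(\L;\Z)$ then has no $p$-torsion.
\end{myrmk}

We close with some questions which our results leave open.

\begin{discussion}[What about an independent proof of non-negativity?]
It remains desirable to prove the rational acyclicity in half weight without \cite{BHMPW}. By Theorem \ref{theoB}, no such proof can be valid in all characteristics larger than a polynomial in the number of atoms. In the family of Theorem \ref{theocritical}, our classes have no rational counterpart because a rational harmonic function on a finite connected graph is constant, which is a positivity statement. This suggests looking for a positive definite Laplacian on the KLS complex itself.
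\end{discussion}

\begin{discussion}[What about higher rank?]
A geometric lattice with $n$ atoms can have exponentially many flats. It would be interesting to know whether the torsion primes can be doubly exponential in $n$ when the rank is allowed to grow. One may also ask how large they can be for graphic matroids.
\end{discussion}

\begin{discussion}[What about geometry?]
Our examples are realizable over $\Q$, so they come with complex arrangement Schubert varieties of dimension $4$. We expect that, at the primes allowed by \eqref{eqhyp}, the group $T(\L)$ is the torsion of the middle intersection cohomology of the link of the most singular point. We have not proved such a comparison over $\Z$.
\end{discussion}

\end{document}
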